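\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\del}{\partial}
\newcommand{\delb}{{\bar\partial}}
\newcommand{\mub}{{\bar\mu}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\Hh}{\mathcal H}
\DeclareMathOperator{\im}{im}

\title[The almost complex Fr\"olicher spectral sequence]
{A short proof of the Cirici--Wilson theorem on the almost complex
Fr\"olicher spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cirici and Wilson proved that the Dolbeault cohomology of any almost
complex manifold is the first page of a spectral sequence converging to
de Rham cohomology, and they computed the differential on that page.
We deduce their theorem from the first isomorphism theorem. The point is
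that their Hodge filtration contains the same closed forms as the column
filtration, although the latter is not preserved by $d$. The proof uses
no d\'ecalage, no results on multicomplexes, no exact sequence of
complexes and no description of the page $E_0$. The same argument
computes all higher pages and differentials.
\end{abstract}

\maketitle

\section{The theorem and its known proofs}

\subsection*{Statement}
Let $M$ be an almost complex manifold of real dimension $2m$. We assume
neither compactness nor any rank condition on the Nijenhuis tensor.
Let $A=\bigoplus A^{p,q}$ be the algebra of smooth complex forms, with
$A^{p,q}=0$ unless $0\le p,q\le m$. The exterior derivative splits as
\[
d=\mub+\delb+\del+\mu,
\quad\text{with bidegrees }(-1,2),\ (0,1),\ (1,0),\ (2,-1).
\]
Three of the components of $d^2=0$ read $\mub^2=0$,
$\mub\delb+\delb\mub=0$ and $\delb^2+\mub\del+\del\mub=0$. Hence $\delb$
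induces a differential on $H_\mub=\ker\mub/\im\mub$. The
\emph{Dolbeault cohomology} of Cirici and Wilson \cite{CW} is
$H_\Dol^{p,q}(M)=H^q(H_\mub^{p,*},\delb)$.

Write $x_p=\pi_p(x)$ for the component of a form $x$ in the column
$A^{p,*}$. The \emph{column filtration} $G$ and the \emph{Hodge
filtration} $F$ of \cite{CW} are
\[
G^p=\bigoplus_{i\ge p}A^{i,*},
\qquad
F^p=\{x\in G^p:\mub x_p=0\}.
\]
Thus $G^{p+1}\subseteq F^p\subseteq G^p$, $F^0=A$ and $F^{m+1}=0$.

We recall the textbook definition of the spectral sequence of a finite
decreasing filtration $F$ by subcomplexes. Put
$Z_r^p=\{x\in F^p:dx\in F^{p+r}\}$ for $r\ge0$, so that $Z_0^p=F^p$.
For $r\ge1$,
\begin{equation}\label{eq:def}
E_r^p=\frac{Z_r^p}{Z_{r-1}^{p+1}+dZ_{r-1}^{p-r+1}},
\qquad
\delta_r[x]=[dx]\in E_r^{p+r},
\end{equation}
and $E_r^{p,q}$ is the part of $E_r^p$ of total degree $p+q$. For every
such filtration, $E_{r+1}\cong H(E_r,\delta_r)$, and for large $r$ the
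page $E_r$ is the associated graded of $H(A,d)$
\cite[Theorem~2.6]{McC}. This is the only result we quote. As in
\cite{CW}, it supplies the convergence statement in (a) below.

\begin{theorem}[{Cirici--Wilson \cite[Lemma 3.3 and Theorem 3.8]{CW}}]
\label{thm:main}
Put
\begin{align*}
X^{p,q}&=\{\omega\in A^{p,q}:\ \mub\omega=0,\ \delb\omega\in\im\mub\},\\
Y^{p,q}&=\{\mub\alpha+\delb\beta:\ \alpha\in A^{p+1,q-2},\
           \beta\in A^{p,q-1},\ \mub\beta=0\}.
\end{align*}
\begin{enumerate}
\item[(a)] $F$ is a multiplicative filtration by subcomplexes. Its
spectral sequence converges to $H_{\mathrm{dR}}(M,\mathbb C)$.
\item[(b)] There are isomorphisms
$E_1^{p,q}\cong X^{p,q}/Y^{p,q}\cong H_\Dol^{p,q}(M)$.
\item[(c)] Under these isomorphisms
$\delta_1[\omega]=[\del\omega-\delb\eta]$, where $\eta\in A^{p+1,q-1}$
is any form with $\mub\eta=\delb\omega$.
\end{enumerate}
\end{theorem}

\subsection*{Known proofs}
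The proof in \cite{CW} has three stages. It introduces an auxiliary
shifted filtration $\widetilde F$ and identifies $F$ with its
d\'ecalage. It applies Deligne's comparison theorem
\cite[Proposition~1.3.4]{De} to get $E_1(F)\cong E_2(\widetilde F)$, up
to reindexing. It then regrades $A$ as a multicomplex and applies the
description of the pages of a multicomplex due to Livernet, Whitehouse
and Ziegenhagen \cite[Proposition~2.8 and Theorem~2.10]{LWZ}. That
description extends the one for complex manifolds \cite{Fr,CFUG}. The
account in \cite[Section~3]{ST} follows the same route.

The most elementary earlier treatment that I know is a note of Hu
\cite{Hu}, which computes $E_0$ and $E_1$ directly. It identifies
$E_0^{p,q}$ with $(\ker\mub)^{p,q}\oplus(\im\mub)^{p,q+1}$. It then uses
the relations between $\mub$, $\delb$ and $\del$ to write the
differential of $E_0$ as the matrix
\[
\begin{pmatrix}\delb&\mathrm{id}\\-\delb^2&-\delb\end{pmatrix},
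\]
and passes to $E_1$ through a short exact sequence of complexes.

\subsection*{What is new}
The statements in this paper are due to Cirici and Wilson. The
contribution is the proof in Section~\ref{sec:proof}, together with its
extension to all pages in Section~\ref{sec:pages}.

Both earlier proofs compare the complex $E_0^p=F^p/F^{p+1}$ with other
complexes. The difficulty they address is that, in the non-integrable
case, an element of $F^p/F^{p+1}$ need not be determined by its leading
component $x_p$. Our observation is that a \emph{cocycle} of
$F^p/F^{p+1}$ is determined by its leading component, and that this is
immediate from $d^2=0$. The cocycles are then $X^{p,*}$ and the
coboundaries are $Y^{p,*}$. No comparison of complexes is needed, and we
never compose two components of $d$. The three relations above serve
only to make sense of the definition of $H_\Dol$.

Two ingredients are borrowed. Formula \eqref{eq:F} below is the identity
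$F=\operatorname{Dec}\widetilde F$ of \cite{CW}, written without the
shift; we prove it in one line and use no theorem about d\'ecalage.
Passing to leading components is standard when the column filtration
consists of subcomplexes; see \cite{CFUG,LWZ} and \cite[\S5.4]{We}. The
new step is to apply it directly to $G$, which is not preserved by $d$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

If $x\in G^p$, then $dx\in G^{p-1}$, and the first three components of
$dx$ are
\begin{equation}\label{eq:comp}
\begin{gathered}
(dx)_{p-1}=\mub x_p,\qquad (dx)_p=\delb x_p+\mub x_{p+1},\\
(dx)_{p+1}=\del x_p+\delb x_{p+1}+\mub x_{p+2}.
\end{gathered}
\end{equation}

\smallskip\noindent
(a) The first formula in \eqref{eq:comp} says that
\begin{equation}\label{eq:F}
F^p=\{x\in G^p:dx\in G^p\}.
\end{equation}
So $F^p$ and $G^p$ contain the same closed forms. In particular, for
every form $x$ and every $p$,
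\begin{equation}\label{eq:key}
dx\in F^p\iff dx\in G^p.
\end{equation}
By \eqref{eq:F} and \eqref{eq:key}, $dF^p\subseteq F^p$. By \eqref{eq:F}
and the Leibniz rule, $F^p\wedge F^s\subseteq F^{p+s}$. The filtration
is finite, so its spectral sequence converges.

\smallskip\noindent
(b) By \eqref{eq:F} and \eqref{eq:key},
\[
Z_1^p=\{x\in G^p:dx\in G^{p+1}\}.
\]
The kernel of $\pi_p$ on this space is
$\{x\in G^{p+1}:dx\in G^{p+1}\}=F^{p+1}$. Therefore $\pi_p$ induces an
isomorphism
\[
E_1^p=\frac{Z_1^p}{F^{p+1}+dF^p}
\ \xrightarrow{\ \cong\ }\
\frac{\pi_p(Z_1^p)}{\pi_p(dF^p)}.
\]
By \eqref{eq:comp}, a form $x\in G^p$ lies in $Z_1^p$ exactly when
$\mub x_p=0$ and $\delb x_p=-\mub x_{p+1}$. Hence
$\pi_p(Z_1^p)=X^{p,*}$. Again by \eqref{eq:comp}, $\pi_p(dF^p)$ consists
of the forms $\delb x_p+\mub x_{p+1}$ with $\mub x_p=0$. Hence
$\pi_p(dF^p)=Y^{p,*}$.

By their definitions, $X$ and $Y$ are the preimages, under the quotient
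map $\ker\mub\to H_\mub$, of the kernel and the image of
$\delb\colon H_\mub\to H_\mub$. So $X/Y\cong H_\Dol(M)$.

\smallskip\noindent
(c) Let $\omega\in X^{p,q}$ and $\mub\eta=\delb\omega$. Then
$x=\omega-\eta$ lies in $Z_1^p$ and $x_p=\omega$. The class
$\delta_1[x]=[dx]$ corresponds to the class of $(dx)_{p+1}$, and
$(dx)_{p+1}=\del\omega-\delb\eta$ by \eqref{eq:comp}. \qed

\medskip
The inclusion $Y\subseteq X$, and the fact that the class in (c) is
defined and independent of all choices, need no separate check: they are
transported from \eqref{eq:def} by the isomorphism.

The isomorphism $[x]\mapsto[x_p]$ respects products, since
$(x\wedge y)_{p+s}=x_p\wedge y_s$ for $x\in G^p$ and $y\in G^s$. It is
natural, as is the whole spectral sequence, since pullback by a
pseudoholomorphic map commutes with $d$ and with every $\pi_p$. The
proof is purely algebraic, so it also gives the version for Lie algebras
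in \cite[Section~5]{CW}.

\section{All pages}\label{sec:pages}

The same argument proves the theorem in the appendix of \cite{CW}. Write
$(d_0,d_1,d_2,d_3)=(\mub,\delb,\del,\mu)$, and put $d_j=0$ for $j>3$.
Thus $d_j$ raises the column index by $j-1$.

\begin{theorem}[{\cite[Theorem A.1]{CW}}]
Let $r\ge1$. Let $X_r^{p,q}$ be the space of $\omega\in A^{p,q}$ for
which there are forms $\omega_i\in A^{p+i,q-i}$, $1\le i\le r$, with
\begin{equation}\label{eq:X}
d_k\omega-\sum_{i=1}^{k}d_{k-i}\,\omega_i=0\qquad(0\le k\le r).
\end{equation}
Let $Y_r^{p,q}$ be the space of sums $\sum_{i=1}^{r+1}d_{i-1}\eta_i$,
where the forms $\eta_i\in A^{p+2-i,\,q-3+i}$ satisfy
\begin{equation}\label{eq:Y}
\sum_{i=k}^{r+1}d_{i-k}\,\eta_i=0\qquad(2\le k\le r+1).
\end{equation}
Then $\pi_p$ induces an isomorphism
$E_r^{p,q}\cong X_r^{p,q}/Y_r^{p,q}$, under which
\[
\delta_r[\omega]=\Bigl[d_{r+1}\omega-\sum_{i=1}^{r}d_{r+1-i}\,\omega_i\Bigr].
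\]
\end{theorem}

\begin{proof}
By \eqref{eq:F} and \eqref{eq:key},
$Z_s^p=\{x\in G^p:dx\in G^{p+s}\}$ for all $p$ and all $s\ge0$. So the
kernel of $\pi_p$ on $Z_r^p$ is $Z_{r-1}^{p+1}$, and \eqref{eq:def} gives
\[
E_r^p\cong\pi_p(Z_r^p)\big/\pi_p\bigl(dZ_{r-1}^{p-r+1}\bigr).
\]
It remains to write out components.

Write a form $x\in G^p$ of degree $p+q$ as
$\omega-\omega_1-\omega_2-\cdots$, with $\omega=x_p$ and
$\omega_i=-x_{p+i}$. For every $k\ge0$, the left side of \eqref{eq:X} is
$(dx)_{p-1+k}$. So \eqref{eq:X} says that $x\in Z_r^p$, and the
numerator is $X_r^{p,*}$. These equations do not involve $\omega_i$ for
$i>r$, so we may set those forms to zero. The component with $k=r+1$ is
then the stated formula for $\delta_r$.

For $y\in G^{p-r+1}$ of degree $p+q-1$, put $\eta_i=y_{p+2-i}$. For
$1\le k\le r+1$, the left side of \eqref{eq:Y} is $(dy)_{p+1-k}$. So
\eqref{eq:Y} says that $dy\in G^p$, that is, $y\in Z_{r-1}^{p-r+1}$. The
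component with $k=1$ shows that the denominator is $Y_r^{p,*}$.
\end{proof}

\section{Two consequences}

For completeness, we deduce from Theorem~\ref{thm:main} the harmonic
inclusion and degeneration theorems of \cite{CW}. The deductions follow
the ideas of \cite{CW}, and we claim no novelty for them. Note that
$\mub$ is a derivation which kills functions, so it is a map of vector
bundles.

Suppose first that $M$ is closed and has a Hermitian metric. For an
operator $D$ with $L^2$-adjoint $D^*$, put $\Hh_D=\ker D\cap\ker D^*$.
If $\mub$ has locally constant rank in every bidegree, then $\Hh_\mub$
and $\im\mub$ are the spaces of sections of subbundles, and
$\ker\mub=\Hh_\mub\oplus\im\mub$ orthogonally. In that case, let $P$ be
the orthogonal projection onto $\Hh_\mub$, and let $\delb_\mub$ be the
operator $P\delb$ on $\Hh_\mub$. Its adjoint is $P\delb^*$.

\begin{corollary}[{\cite[Lemma 4.6 and Theorem 4.17]{CW}}]
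On a closed almost Hermitian manifold, $\Hh_\delb\cap\Hh_\mub$ injects
into $H_\Dol(M)$. If $\mub$ has locally constant rank, then
\[
\Hh_\delb\cap\Hh_\mub\ \subseteq\ \Hh_{\delb_\mub}\ \hookrightarrow\
\ker\delb_\mub/\im\delb_\mub\ \cong\ H_\Dol(M),
\]
and the middle map is onto if
$\Hh_\mub=\im\delb_\mub\oplus\ker\delb_\mub^*$.
\end{corollary}

\begin{proof}
We have $\Hh_\delb\cap\Hh_\mub\subseteq X\cap Y^\perp$, and
$X\cap Y^\perp$ injects into $X/Y$. In the locally constant rank case,
$P$ identifies $(H_\mub,\delb)$ with $(\Hh_\mub,\delb_\mub)$. Thus
$X=\ker\delb_\mub\oplus\im\mub$ and $Y=\im\delb_\mub\oplus\im\mub$, so
$X\cap Y^\perp=\Hh_{\delb_\mub}$. For the last claim, intersect the
given decomposition with $\ker\delb_\mub$, which contains
$\im\delb_\mub$.
\end{proof}

Let $\Lambda^{p,q}$ denote the bundle of $(p,q)$-forms. The next result
does not need compactness.

\begin{corollary}[{\cite[Theorem 6.6]{CW}}]
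Let $m=2$ or $3$. Suppose that $M$ is maximally non-integrable, that is,
$\mub\colon\Lambda^{1,0}\to\Lambda^{0,2}$ has maximal rank at every
point. Then $\delta_r=0$ for all $r\ge2$.
\end{corollary}

\begin{proof}
If $\mub$ is fibrewise injective on $\Lambda^{p,q}$, then $X^{p,q}=0$.
If it is fibrewise onto $\Lambda^{p,q}$, then $Y^{p,q}=A^{p,q}$. In both
cases $E_1^{p,q}=0$, and so $E_r^{p,q}=0$ for all $r\ge1$.

For bidegree reasons $\mub$ vanishes in degree $2m-1$. Hence
$\mub a\wedge b=\pm a\wedge\mub b$ whenever $\deg a+\deg b=2m-1$. The
wedge pairing is perfect, so $\mub$ is injective on $\Lambda^{p,q}$ if
and only if it is onto $\Lambda^{m-p,m-q}$. By hypothesis $\mub$ is onto
$\Lambda^{0,2}$, so $E_1^{0,2}=E_1^{m,m-2}=0$.

For $m=2$, the only possible differentials with $r\ge2$ are
$(0,1)\to(2,0)$ and $(0,2)\to(2,1)$. Each has a zero source or target.

For $m=3$, take a basis $\xi_1,\xi_2,\xi_3$ of a fibre of
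$\Lambda^{1,0}$, and let $\iota_1,\iota_2,\iota_3$ be the contractions
with the dual basis. The Leibniz rule gives
$\mub a=\sum_i\mub\xi_i\wedge\iota_ia$ for $a\in\Lambda^{p,0}$. The
forms $\mub\xi_i$ are linearly independent and
$\Lambda^{p-1,2}=\Lambda^{0,2}\otimes\Lambda^{p-1,0}$. So $\mub a=0$
forces every $\iota_ia$ to vanish, and hence $a=0$ if $p\ge1$. Therefore
$E_1^{p,0}=E_1^{3-p,3}=0$ for $p\ge1$. The only remaining differentials
with $r\ge2$ are $(0,2)\to(2,1)$ and $(1,2)\to(3,1)$. Again each has a
zero source or target.
\end{proof}

\end{document}
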